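# Optimal orbitals in correlated wave functions at cubic cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Monte Carlo method for optimizing the orbitals of Jastrow-Slater wave functions is presented, with a proof of convergence and a bound on its total cost. The effective one-body Hamiltonian is obtained as an average of independent, bounded random matrices, and no Markov chain is used. With $M$ basis functions, the Euler-Lagrange equations are solved to a given accuracy per electron, from any starting orbitals, in $O(M^3\log M)$ operations and a number of iterations independent of $M$. For weakly correlated insulators, the iteration converges geometrically to the global minimum. The results hold for Hubbard models with a Gutzwiller factor of any fixed strength, and for screened electrons in the continuum with a weak Jastrow factor of finite range. For unscreened Coulomb forces the cost remains polynomial.

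Quantum Monte Carlo calculations commonly start from a trial function $\Psi={\cal J}D$, where $D$ is a determinant of $N$ orbitals and ${\cal J}$ is a Jastrow factor. Fahy and Filippi [1] optimized the orbitals by fitting the fluctuations of the local energy with one-body operators. They showed that the fixed points of their iteration make the energy stationary, and observed rapid convergence for two atoms. Their method has since been extended [2], and joined by stochastic reconfiguration [3], the linear method [4], and fast formulas for orbital derivatives [5]. The noise in the usual gradient estimator grows with the system: for $n$ independent fragments with local-energy variance $\sigma^2$, the product $\Delta E\,\Delta{\cal O}$ has variance at least $(n-1)\sigma^2{\rm Var}\,{\cal O}$ when ${\cal O}$ acts on one fragment.

Existing convergence proofs are conditional. They assume moment bounds together with exact samples of $|\Psi|^2$ [6] or a rapidly mixing chain [7]. Grohs and Nobile [8] showed that the gradient estimator for Slater-type orbitals generically has infinite variance. They proved convergence to a stationary point for a clipped estimator, again assuming exact samples. More is known about the norm of a Gutzwiller function, which is a sum of products of principal minors. For sums of this kind, Barvinok [9] gave a zero-free region and a quasi-polynomial algorithm, and Chen and Liu [10] gave a randomized polynomial one. A Lee-Yang theorem for the norm appears in Ref. [11]. Tree expansions give polynomial algorithms for weakly interacting fermions with a summable Green function [12], a property which a general determinant lacks.

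In this Letter, we prove convergence of an orbital optimization with no assumption on sampling, on moments, or on the orbitals visited. At fixed accuracy the number of iterations is independent of system size, and the number of samples grows only logarithmically. To our knowledge, neither bound has been obtained before, nor has convergence to the global minimum. We require one condition on ${\cal J}$ and the Hamiltonian ${\cal H}$, which we verify in the cases named above.

We first express the Euler-Lagrange equations through an effective Hamiltonian and state the result. We then bound this Hamiltonian, construct its estimator, and analyze the iteration. The two applications come last.

***Euler-Lagrange Equations:*** We hold ${\cal J}$ fixed and take the orbitals from an $M$-dimensional space of spin-orbitals. The determinant is specified by the projector $P$ on its occupied orbitals. Operator, Frobenius and trace norms are written $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$.

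For any complex matrix $G$, define a linear functional by Wick's rule,
$$\langle c^\dagger_{a_1}\cdots c^\dagger_{a_n}c_{b_n}\cdots c_{b_1}\rangle_G=\det(G_{b_ia_j}).$$
At $G=P$ this is the expectation value in $D$. The energy and the effective Hamiltonian $F$ are
$$E(G)=\frac{\langle{\cal JHJ}\rangle_G}{\langle{\cal J}^2\rangle_G},\qquad dE={\rm tr}\,[F(G)\,dG].\tag{1}$$
This definition of $F$ is familiar from Gutzwiller theory [13]. For Hermitian $G$, $E$ is real and $F$ is Hermitian.

Mixing an empty orbital $\phi_j$ into an occupied orbital $\phi_i$ gives the derivative $\Delta E_{ji}=\langle\phi_i|F(P)|\phi_j\rangle$. The equations $\Delta E_{ji}=0$ of Ref. [1] therefore read $[F(P),P]=0$. We measure their residual per electron by
$$\overline{\Delta E}^{\,2}=\frac1N\sum_{ij}|\Delta E_{ji}|^2=\frac1N\|(1-P)F(P)P\|_2^2 .$$

To state our condition, take orthonormal modes whose span contains the orbital space, and extend $G$ by zero. Choose $O(M)$ operators $\nu_i=\lambda_ic^\dagger_{a_i}c_{b_i}$, with positive weights satisfying
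$$\sum_{i:\,a_i=a}\lambda_i\le1,\qquad\sum_{i:\,b_i=a}\lambda_i\le1\tag{2}$$
for every mode $a$. Let $f_\tau(p)=\sum_Sf_S(\tau)\prod_{i\in S}p_i$ be a polynomial in $\tau$ and $p$, affine in each $p_i$, with $f_\tau(0)=1$. We require the following, where colons denote normal ordering.

(a) On the Fock space of the modes, ${\cal J}^2={:}f_0(\nu){:}$ and ${\cal JHJ}={:}\partial_\tau f_\tau(\nu){:}$ at $\tau=0$.

(b) For some $\rho>1$ and some energy $\Lambda$, $f_\tau(p)\neq0$ whenever $|\tau|\le1/\Lambda$ and all $|p_i|<\rho$.

(c) Through first order in $\tau$ and degree $k$ in $p$, $\log f_\tau$ has at most $C_0^kM^2$ terms.

None of these involves the orbitals. The coefficients in (c) are taken as tabulated input, as one- and two-electron integrals usually are. We count operations on real numbers, including random draws, and a diagonalization costs $O(M^3)$. Constants $C$ may change from line to line but never depend on $M$, $N$, $P$ or $\Lambda$. We put $r=(1+\rho)/2$.

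**Theorem.** *Under (a)–(c), there is a constant $\omega$ such that, for $0<\epsilon,\delta<1/2$, each of the following computations succeeds with probability at least $1-\delta$.*

*(i) For any $P$, $F(P)$ is computed to within $\epsilon\Lambda$ in operator norm in $C\epsilon^{-\omega}M^3\log(M/\delta)$ operations. For large $\rho$, $\omega=2+O(1/\log\rho)$.*

*(ii) From any starting orbitals, $C\epsilon^{-2}$ iterations give $\overline{\Delta E}\le\epsilon\Lambda$. Each uses one evaluation of $F$ to accuracy $\epsilon\Lambda/4$ and one diagonalization.*

*(iii) In time polynomial in $M$, $1/\epsilon$ and $\log(1/\delta)$, one finds orbitals at which the energy gradient has norm at most $\epsilon\Lambda$ and the Hessian has no eigenvalue below $-\epsilon\Lambda$.*

*(iv) Suppose a Hermitian matrix $h$ has a gap $\gamma$ above its $N$th level, and*
$$\|F(G)-h\|\le\tfrac18\gamma\min(1,r-1)\quad\text{for }\|G\|\le r.\tag{3}$$
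*Then the energy has a unique global minimizer $P_*$. From any start, $O(\log(1/\epsilon))$ iterations, with $F$ evaluated to accuracy $\epsilon\gamma/8$, give $\|P-P_*\|\le\epsilon$.*

***Bounds on the Effective Hamiltonian:*** Put $K_{ij}=\sqrt{\lambda_i\lambda_j}\,G_{b_ia_j}$. By Eq. (2), $K=AGB$ with fixed matrices satisfying $\|A\|,\|B\|\le1$. Wick's rule gives
$$Z_\tau(G)\equiv\langle{:}f_\tau(\nu){:}\rangle_G=\sum_Sf_S(\tau)\det K_S,$$
where $K_S$ is a principal submatrix. By (a), $E=\partial_\tau\log Z_\tau$ at $\tau=0$.

We first show that *$Z_\tau(G)\ne0$ for $\|G\|<\rho$ and $|\tau|\le1/\Lambda$*. The argument is Asano contraction [14], and the conclusion extends Theorem 1.7 of Ref. [9] for squared minors. Choose $\|G\|<\rho'<\rho$. The polynomial
$$f_\tau(\rho x)\,\det[1+{\rm diag}(y)K/\rho']$$
is affine in each $x_i$ and $y_i$, and is nonzero when all of them lie in the open unit disc.

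If $c_0+c_1x+c_2y+c_3xy$ has no zero for $|x|,|y|<1$, setting $y=x$ shows that $c_0\neq0$ and $|c_0|\ge|c_3|$. Hence $c_0+c_3x$ has no zero for $|x|<1$. Applying this to each pair $(x_i,y_i)$ in turn gives
$$\sum_Sf_S(\tau)(\rho/\rho')^{|S|}\det K_S\prod_{i\in S}x_i\ne0 .$$
The choice $x_i=\rho'/\rho$ proves the claim.

Now define $\Gamma_\tau(G)$ by $d\log Z_\tau={\rm tr}\,(\Gamma_\tau\,dG)$. If $X$ has rank one and unit norm, every minor of $A(G+tX)B$ is affine in $t$. Therefore
$$Z_\tau(G+tX)=Z_\tau(G)\,[1+t\,{\rm tr}(\Gamma_\tau X)].$$
This cannot vanish for $|t|<\rho-\|G\|$. Taking the supremum over $X$ gives $\|\Gamma_\tau\|\le1/(\rho-\|G\|)$. Cauchy's estimate in $\tau$ then yields
$$\|F(G)\|\le\frac{\Lambda}{\rho-\|G\|}.\tag{4}$$

Set $L=\Lambda\max[1,4/(\rho-1)^2]$. For $\|G\|\le1$, Eq. (4) gives $\|F\|\le L/2$. Cauchy's estimate inside the ball of radius $r$ gives $\|F'(G)X\|\le L\|X\|$.

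At Hermitian $G$, the map $F'(G)$ is the Hessian of a real function, so it is self-adjoint in the Frobenius inner product. The last bound, applied to its eigenvectors, shows that all its eigenvalues have modulus at most $L$. For any two projectors it follows that
$$\big|E(P')-E(P)-{\rm tr}\,F(P)(P'-P)\big|\le\tfrac L2\|P'-P\|_2^2 .\tag{5}$$
Also, $\|F\|\le L/2$ implies that the energies of any two $N$-electron determinants differ by at most $NL$.

***Monte Carlo Evaluation of the Effective Hamiltonian:*** We truncate a Taylor series, as in Ref. [9], and estimate its coefficients by a version of the loop vertex expansion [15]. Exponential work at logarithmic order then gives a polynomial cost, as in Refs. [12,16].

By Eq. (4), the function
$${\cal F}(s)=\rho s^2F(\rho s^2P)=\sum_j{\cal F}_js^j$$
is holomorphic for $|s|<1$, with norm at most $\Lambda/(1-|s|^2)$. We need its value at $s=\rho^{-1/2}$. Cauchy's estimate on $|s|=\rho^{-1/4}$ gives
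$$\Big\|F(P)-\sum_{j\le k}{\cal F}_j\rho^{-j/2}\Big\|\le C\Lambda\rho^{-k/4}.\tag{6}$$
We take $k=\lceil4\log(2C/\epsilon)/\log\rho\rceil$, so this error is at most $\epsilon\Lambda/2$.

Let the $\theta_i$ be independent standard Gaussian variables. Put $y_i=\sin\theta_i$, $\hat y={\rm diag}(y_i)$, and $\mu=\mathbb E\,y_i^2=(1-e^{-2})/2$. Products of the $y_i$ over distinct sets are orthogonal, so
$$Z_\tau(\rho s^2G)=\mathbb E\,e^{\Phi},\qquad\Phi(\theta)=\log f_\tau(\rho sy/\mu)+{\rm tr}\log(1+s\hat yK).$$
Differentiating in $G$ at $P$ gives, for small $s$,
$$\rho s^2\Gamma_\tau(\rho s^2P)=\frac{\mathbb E[Re^\Phi]}{\mathbb E\,e^\Phi}=\sum_{n\ge0}\frac{\kappa(R,\Phi,\dots,\Phi)}{n!}.\tag{7}$$
Here $R=B(1+s\hat yK)^{-1}s\hat yA$, and $\kappa$ is the joint cumulant with $n$ copies of $\Phi$. The $n$th term is $O(s^n)$. The coefficient of $\tau$ on the left is ${\cal F}(s)$.

The purpose of the sine is to keep the field bounded. Let $|s|\le1/240$, $|\tau|\le1/\Lambda$ and $|{\rm Im}\,\theta_i|\le1$. Then $|\sin\theta_i|,|\cos\theta_i|<1.55$, the resolvent has norm at most 2, and the arguments of $f_\tau$ have modulus below $\rho/2$. Since $f_\tau$ is affine in $p_i$, condition (b) gives $|\partial\log f_\tau/\partial p_i|\le2/\rho$ there. Thus
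$$\|\nabla_\theta\Phi\|_\infty\le1.55\,(2/\mu+2)|s|\le11|s|,\qquad\|R\|\le1 .\tag{8}$$

For smooth functions with bounded derivatives, the tree formula [17] states that
$$\kappa(\Phi_0,\dots,\Phi_n)=\sum_{T}\int_{[0,1]^n}\!dw\;\mathbb E\Big[\prod_{(l,l')\in T}\nabla_l\!\cdot\!\nabla_{l'}\prod_{l=0}^n\Phi_l(\theta^l)\Big].\tag{9}$$
The sum is over trees on $\{0,\dots,n\}$, with one variable $w$ on each edge. The $\theta^l$ are standard Gaussian vectors. The covariance of $\theta^l_i$ and $\theta^{l'}_j$ is $\delta_{ij}$ times the smallest $w$ on the path from $l$ to $l'$.

We root each tree at the vertex carrying $R$, and let $d_l$ be the number of children of vertex $l$. Ordering the children of each vertex converts the sum over labeled trees, divided by $n!$, into a sum over plane trees with weights $\prod_l1/d_l!$. There are at most $4^n$ plane trees with $n$ edges.

Given a plane tree, draw $w$ and the $\theta^l$, and contract from the leaves. A vertex with $d$ children receives vectors $m_1,\dots,m_d$ from them and passes to its parent the vector
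$$\frac1{d!}\,\partial_{t_1}\cdots\partial_{t_d}\nabla\Phi\Big(\theta^l+\sum_jt_jm_j\Big)\Big|_{t=0}.\tag{10}$$
The root does the same with $R$ in place of $\nabla\Phi$, and returns a matrix.

Apply Cauchy's estimate on $|t_j|\le1/(d\|m_j\|_\infty)$, and use $d^d/d!\le e^d$. By Eq. (8), the vector (10) has maximum norm at most $11|s|e^d\prod_j\|m_j\|_\infty$. Since $\sum_ld_l=n$, the returned matrix has norm at most $(11e|s|)^n$.

Let $\Xi(s,\tau)$ be the sum of these matrices over all plane trees with at most $k$ edges. For every outcome of the random draws,
$$\|\Xi(s,\tau)\|\le\sum_n(44e/240)^n\le2 .$$
One sample of the effective Hamiltonian is the Hermitian part of
$$\sum_{j\le k}\rho^{-j/2}\,[s^j\tau]\,\Xi(s,\tau),$$
where the bracket extracts a Taylor coefficient. By Eqs. (7) and (9), its mean is the truncated sum in Eq. (6). By Cauchy's estimate, its norm is at most
$$\Lambda_k=2\Lambda\sum_{j\le k}(240/\sqrt\rho)^j .$$
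*This bound does not depend on the size of the system.*

By the matrix Hoeffding inequality [18], the average of $n_s$ samples deviates from its mean by more than $\zeta$ with probability at most $2M\exp(-n_s\zeta^2/32\Lambda_k^2)$. Hence $n_s=C(\Lambda_k/\epsilon\Lambda)^2\log(M/\delta)$ samples suffice.

To compute Eq. (10), we use polynomial arithmetic modulo $s^{k+1}$, $\tau^2$ and the $t_j^2$. The resolvent is then a finite geometric series, and only the terms of $\log f_\tau$ listed in (c) enter. One sample therefore costs $O(C_1^kM^3)$ operations, with $C_1$ independent of $\rho$. Both $C_1^k$ and $\Lambda_k/\Lambda$ are bounded by powers of $1/\epsilon$. For $\rho\ge480^2$ we have $\Lambda_k\le4\Lambda$, so we may take $\omega=2+4\log C_1/\log\rho$. This proves (i).

***Iterative Solution of the Euler-Lagrange Equations:*** Let $\Pi(Y)$ be a projector on the $N$ lowest eigenvectors of $Y$. Let $\hat F_n$ estimate $F(P_n)$ with error at most $\zeta\le L/2$. We divide the failure probability equally among the iterations.

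For (ii) we use a level shift, as in Hartree-Fock theory [19]:
$$P_{n+1}=\Pi(\hat F_n-2LP_n).\tag{11}$$
This choice minimizes
$$\Omega(P')={\rm tr}\,\hat F_n(P'-P_n)+L\|P'-P_n\|_2^2$$
over projectors of rank $N$. The step $\Delta=P_{n+1}-P_n$ has rank at most $2N$, so
$$|{\rm tr}\,[F(P_n)-\hat F_n]\Delta|\le\zeta\sqrt{2N}\,\|\Delta\|_2\le\tfrac L2\|\Delta\|_2^2+N\zeta^2/L .$$
Equation (5) then gives $E(P_{n+1})-E(P_n)\le\min\Omega+N\zeta^2/L$.

To bound the minimum, take $P'=e^{tX_n}P_ne^{-tX_n}$ with $X_n=[P_n,\hat F_n]$. The first term of $\Omega$ has initial slope $-\|X_n\|_2^2$ and second derivative at most $2L\|X_n\|_2^2$. The second term is at most $Lt^2\|X_n\|_2^2$. The choice $t=1/(4L)$ gives
$$E(P_{n+1})\le E(P_n)-\frac{\|X_n\|_2^2}{8L}+\frac{N\zeta^2}{L}.\tag{12}$$

We sum over $n_{\rm it}$ iterations and recall that the energy can fall by at most $NL$. The iterate with the smallest $\|X_n\|_2$ then satisfies
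$$\overline{\Delta E}\le\frac{\|X_n\|_2}{\sqrt{2N}}+\zeta\le2\sqrt{L^2/n_{\rm it}+\zeta^2}+\zeta .$$
Taking $\zeta=\epsilon\Lambda/4$ and $n_{\rm it}=\lceil(L/\zeta)^2\rceil$ proves (ii).

For (iii) we add the usual steps along directions of negative curvature [20]. The gradient and Hessian are those of $\tilde E(X)=E(e^XPe^{-X})$ at $X=0$, for anti-Hermitian $X$ with the Frobenius norm. Since $E(0)=0$, Eq. (4) gives $|E(G)|\le C\Lambda M$ for $\|G\|\le r$. Thus $\tilde E$ is holomorphic, with this bound, for complex $X$ with $\|X\|\le\frac12\log r$. In the ball of half that radius, its second and third derivatives are bounded by $L_3=C\Lambda M$.

The gradient of $\tilde E$ at $X$ is an explicit linear function of $F(e^XPe^{-X})$. Part (i) and finite differences therefore give the gradient and Hessian to any inverse polynomial accuracy in polynomial time. We stop if the estimates satisfy (iii) with $\epsilon/2$. Otherwise we move a distance $\epsilon\Lambda/(4L_3)$ against the gradient or along the offending eigenvector, with the sign chosen to make the estimated slope nonpositive. By Taylor's theorem the energy falls by at least $\epsilon^3\Lambda/(CM^2)$. This can happen only polynomially many times, which proves (iii).

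For (iv) we omit the shift and take $P_{n+1}=\Pi(\hat F_n)$. If $Y$ and $Y'$ lie within $\gamma/4$ of $h$, the lowest $N$ levels of each are at least $\gamma/2$ below the remaining levels of the other. The Davis-Kahan theorem [21] then gives
$$\|\Pi(Y)-\Pi(Y')\|\le2\|Y-Y'\|/\gamma .$$
Cauchy's estimate applied to Eq. (3) gives $\|F'(G)X\|\le(\gamma/8)\|X\|$ for $\|G\|\le1$. Hence $P\mapsto\Pi(F(P))$ contracts distances by a factor $1/4$ and has a unique fixed point $P_*$. With $\zeta=\epsilon\gamma/8$,
$$\|P_n-P_*\|\le4^{-n}+\epsilon/3 .$$

The gap of $F(P_*)$ is at least $3\gamma/4$, so ${\rm tr}\,F(P_*)(P-P_*)\ge\frac38\gamma\|P-P_*\|_2^2$. Equation (5) now holds with $\gamma/8$ in place of $L$. For every determinant, therefore,
$$E(P)\ge E(P_*)+\tfrac14\gamma\|P-P_*\|_2^2 .$$
This completes the proof of the theorem.

***Applications:*** It remains to verify (a)–(c). We do so for two classes of wave functions.

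(1) *Gutzwiller factors of any strength.* On a graph of bounded degree, let
$${\cal H}=\sum_{xy\sigma}h^\sigma_{xy}c^\dagger_{x\sigma}c_{y\sigma}+\sum_xU_xn_{x\uparrow}n_{x\downarrow},\qquad{\cal J}=\prod_x[1+(g_x-1)n_{x\uparrow}n_{x\downarrow}].$$
Assume $|h^\sigma_{xy}|\le\Lambda_0$, $|U_x|\le U\le\Lambda_0$, and $g_0\le g_x\le1$ for a fixed $g_0\in(0,1)$. The orbitals may mix the spins.

With $z_x=g_x^2-1$, we have ${\cal J}^2=\prod_x(1+z_xn_{x\uparrow}n_{x\downarrow})$. Placing ${\cal J}$ on both sides of a term of ${\cal H}$ makes the replacements
$$\begin{aligned}
c^\dagger_{x\sigma}c_{y\sigma}&\to c^\dagger_{x\sigma}c_{y\sigma}[1+(g_x-1)n_{x\bar\sigma}][1+(g_y-1)n_{y\bar\sigma}]\quad(x\ne y),\\
n_{x\sigma}&\to n_{x\sigma}(1+z_xn_{x\bar\sigma}),\\
n_{x\uparrow}n_{x\downarrow}&\to g_x^2\,n_{x\uparrow}n_{x\downarrow},
\end{aligned}$$
and multiplies the result by the factors of ${\cal J}^2$ on all other sites. Under normal ordering we may also include the factors on $x$ and $y$, because their $z$ terms repeat a fermion operator and vanish. Hence
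$${\cal JHJ}={:}\sum_e\eta_e{\cal O}_e\prod_x(1+z_xn_{x\uparrow}n_{x\downarrow}){:}\,.$$
Each ${\cal O}_e$ is a product of $k_e\le3$ operators $c^\dagger c$, and $|\eta_e|\le2\Lambda_0$. Each mode occurs at most $n_0$ times in all the ${\cal O}_e$ together, where $n_0$ depends only on the degree.

Give each $n_{x\sigma}$ in ${\cal J}^2$ a variable $p_{x\sigma}$ with weight $\lambda=(1-g_0^2)^{1/4}$. Give each factor of each ${\cal O}_e$ its own variable, with weight $\lambda'=(1-\lambda)/n_0$. Then Eq. (2) holds, and (a) holds for
$$f_\tau=\prod_x\Big(1+\frac{z_x}{\lambda^2}p_{x\uparrow}p_{x\downarrow}\Big)\prod_e\Big(1+\tau\eta_e\prod_{i\in e}\frac{p_i}{\lambda'}\Big).$$
Since $|z_x|\le\lambda^4$, no factor vanishes for
$$\rho=1/\lambda>1,\qquad\Lambda=2\Lambda_0(\rho/\lambda')^3 .$$
This proves (b), and (c) is immediate. *Parts (i)–(iii) thus hold for every $g_0>0$, at any filling and interaction strength, in metals as well as insulators.*

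(2) *Pair Jastrow factors in the continuum.* Divide a box into $O(M)$ unit cubes $Q$, which we call cells. Suppose the basis functions have finite kinetic energy, and their restrictions to each cell span a space $V_Q$ of dimension at most $q$. The splines used in quantum Monte Carlo [22] have this property. Let
$${\cal H}=\sum_i[-\tfrac12\nabla_i^2+v_{\rm ext}({\bf r}_i)]+\sum_{i<j}v({\bf r}_i,{\bf r}_j),\qquad{\cal J}=e^{-\sum_{i<j}u({\bf r}_i,{\bf r}_j)}.$$
The function $u$ is real, symmetric and Lipschitz, and vanishes for $|{\bf r}-{\bf r}'|>1$. It may depend on spin and on both positions, and it may have a cusp.

For normalized $\phi\in V_Q$, let $\Lambda_0$ bound $\int_Q|\nabla\phi|^2$, $\int_Q|v_{\rm ext}||\phi|^2$ and $\sup|\nabla u|^2$. Let $v_{QQ'}=v_{Q'Q}$ bound $\int_Q|v({\bf r},{\bf r}')||\phi({\bf r})|^2d{\bf r}$ for ${\bf r}'\in Q'$, and assume $\sum_{Q'}v_{QQ'}\le U\le\Lambda_0$. We show that *for each $\rho>1$ there is a $u_0(q,\rho)>0$ such that (a)–(c) hold, with $\Lambda=C\Lambda_0$, whenever $|u|\le u_0$.*

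The modes are orthonormal bases of the $V_Q$, so no cell holds more than $q$ electrons. We regard ${\cal J}^2$ and ${\cal JHJ}$ as quadratic forms on their Fock space, taking gradients inside the cells. This reproduces the true norm and energy for orbitals in the given basis. Both forms conserve the electron number of each cell.

Within each cell take $\nu_{ab}=c_a^\dagger c_b/q$, which satisfies Eq. (2). Write a number-conserving operator on the cell as a combination of the monomials $c^\dagger_{a_1}\cdots c^\dagger_{a_n}c_{b_n}\cdots c_{b_1}$ with increasing indices. Its *symbol* is obtained by replacing each monomial with $\prod_j(q\,p_{a_jb_j})$. For $|p_{ab}|\le\rho$, the symbol is a linear functional with norm at most $C(q,\rho)$ and value 1 on the identity. The symbol of an operator on $n$ cells is defined by the tensor product, and is at most $C^n$ times the operator norm.

Now write
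$${\cal J}^2=\prod_Q(1+\chi_Q),\qquad\chi_Q=\exp\Big[-\sum_{{\bf r}_i\in Q}\sum_{j\ne i}u({\bf r}_i,{\bf r}_j)\Big]-1 .$$
The function $\chi_Q$ depends only on the block of at most 27 cells around $Q$, and $|\chi_Q|\le\xi=e^{27q^2u_0}-1$.

The energy density is ${\cal J}^2$ times a sum of terms of two kinds. The first kind contains the kinetic and external energy of the electrons in $Q$, with $\nabla_i$ replaced by $\nabla_i+\nabla_i\log{\cal J}$. It is supported on the block around $Q$ and has size at most $C\Lambda_0$. The second kind contains the interaction between $Q$ and $Q'$. It is supported on these cells and has size at most $q^2v_{QQ'}$. Multiplying a term by $n$ of the $\chi$'s multiplies its bound by $\xi^n$.

Expand the product over $Q$, and group the factors of each term into clusters with overlapping supports. A cluster consists of blocks and at most one energy term. Its weight is the symbol of its operator, multiplied by $\tau$ if it contains an energy term. Define $f_\tau$ as the sum, over families of clusters covering disjoint sets of cells, of the product of their weights. Then $f_\tau$ is affine in each variable and satisfies (a). Also $f_\tau(0)=1$, because every cluster operator annihilates the vacuum.

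A cluster with $n$ blocks covers at most $27(n+1)$ cells, and at most $C^n$ connected families of $n$ blocks cover a given cell. A cluster with an interaction term consists of at most two such families, attached to $Q$ and $Q'$. Summing over the endpoint in the second family gives a factor at most $U$. Writing $|Y|$ for the number of cells covered by a cluster $Y$, we obtain, for every $Q$,
$$\sum_{Y\ni Q}|{\rm weight}(Y)|\,e^{|Y|}\le\sum_{n\ge1}(C\xi)^n+C|\tau|\Lambda_0\sum_{n\ge0}(C\xi)^n .\tag{13}$$
The Kotecký-Preiss theorem [23] states that $f_\tau\neq0$ if the left side is at most 1 for all $Q$. This holds when $u_0$ and $|\tau|\Lambda_0$ are small enough, which proves (b).

Setting the variables of a cell to zero amounts to emptying that cell. A term of $\log f_\tau$ involving a set $S$ of cells can therefore be found with all other cells empty. Then ${\cal J}^2$ factorizes over the connected components of $S$, and each energy term touches at most two of them. To first order in $\tau$, only sets with at most two components contribute. This leaves at most $C_0^kM^2$ terms of degree at most $k$, with $C_0$ depending only on $q$, and proves (c).

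For splines on a fixed grid, a bounded density of nuclear charge and screened Coulomb forces, $\Lambda_0$ is independent of size. For bare Coulomb forces in a cube, $\Lambda_0=O(M^{2/3})$, so the cost at fixed absolute accuracy is still polynomial.

We finally verify Eq. (3) for weakly correlated insulators in both classes. Let $h$ be the one-body part of ${\cal H}$. Let $\alpha=\max|1-g_x|$ in case (1), and $\alpha=\max(\sup|u|,\sup|\nabla u|/\sqrt{\Lambda_0})$ in case (2). Since $F$ is linear in ${\cal H}$, it splits into a one-body contribution $F_1$ and an interaction contribution $F_2$. The constructions above, applied to the interaction alone, give $\|F_2(G)\|\le CU$ for $\|G\|\le r$.

Now multiply $g_x-1$ or $u$ by a complex number $t$. The constructions used only bounds on absolute values, so they remain valid, with fixed $\rho$, for $|t|\le1/(C\alpha)$. In that disc $F_1$ is holomorphic and bounded by $C\Lambda_0$, and it equals $h$ at $t=0$. For small $\alpha$, the Schwarz lemma gives
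$$\|F(G)-h\|\le C(U+\alpha\Lambda_0),\qquad\|G\|\le r .$$
*Part (iv) therefore applies whenever $U+\alpha\Lambda_0\le\gamma/C$, however large the system.*

In conclusion, the orbitals of the correlated wave functions considered here can be optimized at a cost that scales, up to a logarithm, like one dense diagonalization. The proof replaces assumptions about sampling with a zero-free region that holds for all determinants at once. The constants are large, and the exponent $\omega$ given by our bounds grows as $g_0\to0$. Strong Jastrow factors in the continuum and nonlocal pseudopotentials are not covered, and we have made no numerical tests. Any further wave function satisfying (a)–(c) inherits the theorem without change.

**References**

[1] S. Fahy and C. Filippi, arXiv:cond-mat/9906305.

[2] F. Schautz and C. Filippi, J. Chem. Phys. **120**, 10931 (2004).

[3] S. Sorella, Phys. Rev. B **64**, 024512 (2001).

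[4] J. Toulouse and C. J. Umrigar, J. Chem. Phys. **126**, 084102 (2007).

[5] C. Filippi, R. Assaraf, and S. Moroni, J. Chem. Phys. **144**, 194105 (2016).

[6] N. Abrahamsen, Z. Ding, G. Goldshlager, and L. Lin, arXiv:2303.11602.

[7] T. Li, F. Chen, H. Chen, and Z. Wen, arXiv:2303.10599.

[8] P. Grohs and D. Nobile, arXiv:2606.26009.

[9] A. Barvinok, arXiv:1806.05105.

[10] X. Chen and K. Liu, arXiv:2610.06724, Appendix C.5.

[11] *Gutzwiller projection of spin-1/2 free-fermion states: Lee-Yang zeros, defect-gas field theory, and phase classification*, arXiv:2612.24724. For thermal partition functions, see C. Rayudu, T. Misawa, A. Zhao, and J. Takahashi, arXiv:2609.23942.

[12] H. Chen *et al.*, arXiv:2512.12010.

[13] J. Bünemann, T. Schickling, and F. Gebhard, Europhys. Lett. **98**, 27006 (2012).

[14] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); A. Hinkkanen, Contemp. Math. **211**, 285 (1997). For the use of zero-free regions to bound correlations, see Z. Chen, K. Liu, and E. Vigoda, arXiv:2106.03366.

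[15] V. Rivasseau, J. High Energy Phys. 09 (2007) 008.

[16] R. Rossi, N. Prokof'ev, B. Svistunov, K. Van Houcke, and F. Werner, Europhys. Lett. **118**, 10004 (2017).

[17] D. C. Brydges and T. Kennedy, J. Stat. Phys. **48**, 19 (1987); A. Abdesselam and V. Rivasseau, Lect. Notes Phys. **446**, 7 (1995).

[18] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012), Theorem 1.3.

[19] V. R. Saunders and I. H. Hillier, Int. J. Quantum Chem. **7**, 699 (1973); E. Cancès and C. Le Bris, Math. Model. Numer. Anal. **34**, 749 (2000).

[20] Y. Nesterov and B. T. Polyak, Math. Program. **108**, 177 (2006).

[21] C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7**, 1 (1970).

[22] D. Alfè and M. J. Gillan, Phys. Rev. B **70**, 161101 (2004).

[23] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
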